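\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Dm}{D_{\max}}

\begin{document}

\title{Counting Black Hole Microstates with One Finite-Mass Shell Operator, or with No Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal construction of black hole microstates of Climent et al.\ uses $e^S$ different matter shells, in a limit where all their masses diverge. We show that one shell operator of fixed, finite mass is enough. Inserted $p+1$ times, it creates an interior with $p$ throats, each of which can store a bit. We prove that any $\Omega$ of the resulting $2^p$ states span exactly $\min\{\Omega,e^S\}$ dimensions, for all shell matrix elements outside a set of measure zero. The family is thus complete at $p=\lceil S/\log 2\rceil$, the smallest possible value. Thin-shell wormholes give its Gram matrix the same limiting eigenvalue density as infinitely heavy shells. For interacting shells and large throats, we derive Gaussian statistics for the whole family from local rotational invariance and a bound on the entanglement across one shell. Replacing the shells by handles, we count the BTZ microstates of pure three-dimensional gravity, within its description by an ensemble of OPE coefficients.
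\end{abstract}

\maketitle

\section{Introduction}

The gravitational path integral (GPI) can explain the entropy \cite{BH}
\begin{equation}\label{bh}
S=\frac{A}{4G_N}
\end{equation}
as a count of states. One prepares many black hole interiors, computes the statistics of their overlaps using wormholes, and finds that only $e^S$ are linearly independent. This takes at least $e^S$ interiors, and the existing derivations differ in where they find them.

\paragraph*{Many operators.} In two-dimensional models, every state has its own brane flavor or matter operator \cite{PSSY,BIY,BILY}. The operators need not be heavy, but there are exponentially many of them.

\paragraph*{Heavy shells.} Ref.~\cite{BLMS} introduced microstates with one or several dust shells, in any dimension. Climent, Emparan, Mag\'an, Sasieta and Vilar L\'opez \cite{CEMSV} extended the count to charged, rotating and supersymmetric black holes. They found that $\Omega$ shell states span a space of dimension
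\begin{equation}\label{main}
d_\Omega=\min\{\Omega,e^S\}\,.
\end{equation}
Their derivation sums planar wormholes in the limit where all shell masses and mass differences diverge, which is also their justification for Gaussian statistics. The heaviest shell of a complete set then has a mass at least of order $e^S$. Later developments use the same families \cite{later}.

\paragraph*{Long times.} The evolution of the thermofield double also reveals the entropy \cite{TFD}, including in three-dimensional gravity \cite{BDEKV}. It requires exponentially long times and explores only the subspace $H_L=H_R$.

\paragraph*{Random sources.} The caterpillar wormholes of \cite{MSS} are prepared with Brownian couplings, and were used to count states in \cite{Brownian}. This already avoids heavy shells, and it is the closest earlier work. Each state is driven by its own realization of the noise, so the independence between the states is supplied from outside.

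\medskip

Our aim is to obtain \eqref{main} without any of these resources. We insert a single shell operator repeatedly, and label the states by a word of $p$ letters, one for each throat between consecutive shells. The geometries are explicit and the total rest mass is $O(S)$ times that of one shell. The difficulty is that all the states are built from the same $p+1$ matrices, so they are far from statistically independent. We establish four results.
\begin{enumerate}
\item At finite shell mass, the thin-shell wormholes reproduce the Gram spectrum of \cite{CEMSV}.
\item Eq.~\eqref{main} holds exactly, for every subset of words, without a planar limit and without Gaussianity.
\item For large throats, Gaussian statistics follows from local rotational invariance, however non-Gaussian the shell operator is.
\item The count works with no matter in AdS$_3$.
\end{enumerate}
These address three questions raised in \cite{CEMSV}: whether lighter shells suffice, why the operators that create microstates are free, and whether pure gravity has enough states. As in that work, we use the statistical interpretation of the GPI. Each result is proved from a stated property of the matrix elements, which we do not verify in a particular CFT.

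Section~\ref{sec:strategy} sets out the method, and Section~\ref{sec:states} constructs the states. Section~\ref{sec:count} counts them in two ways. Section~\ref{sec:corr} treats corrections and pure gravity, and Section~\ref{sec:disc} discusses what remains open. Appendix~\ref{app:junction} reviews the shell geometries and Appendix~\ref{app:gauss} proves the third result.

\section{Strategy: rank and spectrum}\label{sec:strategy}

Take two copies of a holographic CFT, and in each a narrow energy window at fixed charges and spin. Call the windows $\mathcal H_L,\mathcal H_R$, and let $D_L,D_R$ be the integrals over them of the Gibbons--Hawking density of states. We write
\begin{equation}
e^S=D_LD_R\,,\qquad \Dm=\max\{D_L,D_R\}\,,
\end{equation}
so $A$ in \eqref{bh} is the area of both horizons. We hold the spectrum fixed throughout, and treat all such level numbers as integers.

A two-sided state is a $D_L\times D_R$ matrix. A family of $\Omega$ states $\Psi_w$ has the Gram matrix
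\begin{equation}
G_{ww'}=\Tr(\Psi_w^\dagger\Psi_{w'})\,,\qquad d_\Omega=\mathrm{rank}\,G\,.
\end{equation}
We will examine two kinds of polynomials in the overlaps. The principal minors of $G$ determine its rank exactly, but a nonzero minor may come from states that are almost dependent. The moments $\Tr\,G^n$ give the size of the eigenvalues, but their limit does not resolve individual states.

Our reference is a family of independent complex Gaussian vectors of unit mean square norm, which is the statistics assigned to heavy shells in \cite{CEMSV}. Its moments are
\begin{equation}\label{mu}
\mu_n=\sum_{\sigma\in S_n}\Omega^{\,n-|\sigma|}\,e^{-S|\gamma\sigma|}\,.
\end{equation}
Here $\gamma=(1\,2\cdots n)$, and $|\sigma|$ is $n$ minus the number of cycles of $\sigma$. This length obeys $|\sigma\sigma'|\le|\sigma|+|\sigma'|$. For $S\to\infty$ at fixed $y=\Omega e^{-S}$, the moments determine the Marchenko--Pastur density
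\begin{equation}\label{MP}
(\Omega-e^S)_+\,\delta(\lambda)+\frac{e^S}{2\pi\lambda}\sqrt{(\lambda-\lambda_-)(\lambda_+-\lambda)}\,,
\end{equation}
with $\lambda_\pm=(1\pm\sqrt y)^2$.

Below, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $C$ stands for numerical constants. A \emph{standard Gaussian} matrix has independent centered Gaussian entries of unit variance. If its size is $a\times b$ with $a\ge b$, then, except with probability $2e^{-b}$, all its singular values $\mathsf s$ satisfy
\begin{equation}\label{sv}
|\mathsf s-\sqrt a\,|\le C\sqrt b\,.
\end{equation}
This is Theorem 5.39 of \cite{Vershynin}, whose proof also applies to complex entries.

\section{Black hole microstates}\label{sec:states}

\subsection{Chain states}

Choose $p\ge2$ further energy windows $\mathcal K_1,\dots,\mathcal K_p$ with the same charges, each containing $\chi\ge\Dm$ levels. They are disjoint from each other and from the exterior windows, and we call them \emph{throats}. Set $\mathcal K_0=\mathcal H_L$ and $\mathcal K_{p+1}=\mathcal H_R$, and let $\Pi_l$ project onto $\mathcal K_l$. One neutral shell operator $\mathcal O$ of rest mass $m$ defines the blocks
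\begin{equation}\label{blocks}
T_l=\Pi_l\,\mathcal O\,\Pi_{l+1}\,,\qquad l=0,\dots,p\,.
\end{equation}
Different blocks contain different matrix elements of $\mathcal O$, even if $\mathcal O$ is Hermitian.

Fix an alphabet of $k\ge2$ letters, and let $K$ be the smallest power of two greater than $k$. Take $\chi$ divisible by $K$ and split every throat into $K$ bins with equally many levels. Let $h_1,\dots,h_k$ be functions of the energy that equal $\pm1$ on each bin, with signs given by $k$ non-constant rows of the $K\times K$ Sylvester--Hadamard matrix. For $k=2$ the signs are $(+,-,+,-)$ and $(+,+,-,-)$. On each throat,
\begin{equation}\label{filters}
h_j^2=1\,,\qquad \Tr\,h_j=0\,,\qquad \Tr(h_ih_j)=\chi\,\delta_{ij}\,.
\end{equation}
To a word $w\in\{1,\dots,k\}^p$ we assign the \emph{chain state}
\begin{equation}\label{chain}
\Psi_w\propto T_0\,h_{w_1}T_1\,h_{w_2}\cdots T_{p-1}\,h_{w_p}T_p\,,
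\end{equation}
with a normalization that is the same for all words.

These are multi-shell states as in \cite{BLMS}, with the Euclidean evolution between shells replaced by $h_j$. The mass of a throat is conjugate to the time shift across it, and the $h_j$ are orthogonal wavefunctions for this gravitational mode. All words have the same matter content.

\subsection{Geometry}

{\bf\small Example 1: dust shells}\medskip

The interior is a sequence of black hole regions, each with its own bifurcation surface, glued along the shells. Consider neighboring Reissner--Nordstr\"om--AdS$_{d+1}$ regions with equal charge and masses $E_+\ge E_-$. Appendix~\ref{app:junction} shows that a shell can lie between their horizons if
\begin{equation}\label{threshold}
m^2>\frac{(d-1)\,\omega\, r_+^{d-2}}{4\pi G_N}\,(E_+-E_-)\,,
\end{equation}
where $r_+$ is the larger horizon radius and $\omega=\mathrm{Vol}(S^{d-1})$.

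For a black hole of mass $M$ and inverse temperature $\beta$, with $k$ fixed and $p=O(S)$, a convenient choice is to give all windows a width of order $\Delta E$ and to place the throats near $M+\delta E$, where
\begin{equation}\label{scales}
\beta\,\Delta E=S^{-2}\,,\qquad \beta\,\delta E=S^{1/2}\,.
\end{equation}
Then $\chi/\Dm\sim e^{\sqrt S}$, and the required energy resolution is only an inverse power of $S$. Since $\delta E/M\to0$, every throat is classically a copy of the exterior black hole, and \eqref{threshold} holds for any fixed $G_Nm>0$, however small. Each junction is then the symmetric one of \cite{CEMSV}, which is also available for rotating BTZ. For an extremal exterior one can take throats of finite temperature and a finite $m$ obeying \eqref{threshold}.

\medskip{\bf\small Example 2: handles in pure AdS$_3$ gravity}\medskip

Now let all windows consist of Virasoro primaries above the black hole threshold, each window at fixed spin. For every $l=0,\dots,p$ choose two more windows $\mathcal A_l,\mathcal B_l$ with $\chi$ primaries, disjoint from all the others. Replace \eqref{blocks} by a contraction of OPE coefficients,
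\begin{equation}\label{handle}
(T_l)_{ab}=\sum_{c\in\mathcal A_l}\sum_{c'\in\mathcal B_l}C_{acc'}\,C^*_{bcc'}\,,
\end{equation}
with $a\in\mathcal K_l$ and $b\in\mathcal K_{l+1}$. This is two pairs of pants sewn along two cuffs. States defined by networks of OPE coefficients were studied in \cite{CH}; see also \cite{RS}.

The chain is a surface $\Sigma$ of genus $p+1$ with two ends. At zero spin the energy of each window fixes the length $2\pi\sqrt{8G_NE}$ of a cuff, in AdS units. Hyperbolic pants exist for all cuff lengths, so there is no analogue of \eqref{threshold}. With funnels attached to the two ends,
\begin{equation}
ds^2=-dt^2+\cos^2\!t\;d\Sigma^2
\end{equation}
extends to a vacuum solution with two BTZ exteriors \cite{ABBHP}. Topology behind the horizon was proposed as a source of BTZ microstates in \cite{Maloney}, before the role of wormhole overlaps was understood.

\section{Counting microstates}\label{sec:count}

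\subsection{Wormholes at finite mass}

In the thin-shell approximation, the GPI sums over the ways of joining the insertions in pairs by shell worldvolumes. These cut the geometry into \emph{faces}, each a portion of a Euclidean black hole with some mass $E$ and entropy $s(E)$. At any $m$, a face contributes
\begin{equation}\label{face}
\int dE\;e^{s(E)}\prod_i g_i(E)\,,
\end{equation}
where $g_i(H)$ are the operators on its boundary segments. A shell contributes a smooth positive function $\Gamma(E,E')$ of the two adjacent masses. These rules go back to \cite{Sasieta,BLMS} and are rederived in Appendix~\ref{app:junction}.

They are the Wick rules of a Gaussian matrix with $\overline{|\mathcal O_{ab}|^2}=\Gamma(E_a,E_b)$, the faces being index loops. As in \cite{CEMSV}, we treat smooth functions as constant on each window; Section~\ref{sec:width} bounds the error. The $T_l$ are then independent complex Gaussian matrices. We normalize \eqref{chain} so that $\overline{G_{ww}}=1$. This removes every factor of $\Gamma$, and with it all dependence on $m$.

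\subsection{Method 1: moments}

Take all $\Omega=k^p$ words. In $\Tr\,G^n$, ket $i$ and bra $i$ carry the same word, while bra $i$ shares its exterior indices with ket $\gamma(i)$. A wormhole is specified by permutations $\sigma_0,\dots,\sigma_p\in S_n$: shell $l$ of ket $i$ ends on bra $\sigma_l(i)$. The left and right exterior faces are the cycles of $\gamma\sigma_0$ and $\gamma\sigma_p$. The faces in throat $l$ are the cycles of $\sigma_{l-1}^{-1}\sigma_l$. Hence
\begin{equation}\label{spin}
\overline{\Tr\,G^n}=\sum_{\sigma_0,\dots,\sigma_p}D_L^{-|\gamma\sigma_0|}D_R^{-|\gamma\sigma_p|}\prod_{l=1}^p\xi_l\,.
\end{equation}
The factor $\xi_l$ is $\chi^{-n}$ times a product of traces of the $h_j$, one for each face in throat $l$, summed over the $n$ letters at position $l$.

If $\sigma_{l-1}=\sigma_l$, each face contains one ket and one bra. By \eqref{filters} the letters must be constant on the cycles of $\sigma_l$, so
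\begin{equation}
\xi_l=k^{\,n-|\sigma_l|}\,.
\end{equation}
The terms in which all permutations agree therefore add up to exactly $\mu_n$. If $\sigma_{l-1}\ne\sigma_l$ we say that there is a wall at $l$, as in random tensor networks \cite{RTN}. Each trace is at most $\chi$ in modulus, so at a wall
\begin{equation}
|\xi_l|\le k^n\,\chi^{-|\sigma_{l-1}^{-1}\sigma_l|}\,.
\end{equation}

Consider a term with $j\ge1$ walls, and let $\sigma_*$ be a permutation of least length in its sequence. Let $\ell_L$ and $\ell_R$ be the sums of $|\sigma_{l-1}^{-1}\sigma_l|$ to the left and to the right of $\sigma_*$. Then $\ell_L+\ell_R\ge j$ and
\begin{equation}
\prod_l|\xi_l|\le\Omega^{\,n-|\sigma_*|}\,k^{nj}\,\chi^{-\ell_L-\ell_R}\,.
\end{equation}
The triangle inequality gives $|\gamma\sigma_0|\ge|\gamma\sigma_*|-\ell_L$ and $|\gamma\sigma_p|\ge|\gamma\sigma_*|-\ell_R$. The modulus of the term is thus at most
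\begin{equation}
\Omega^{\,n-|\sigma_*|}e^{-S|\gamma\sigma_*|}\Big(\frac{k^n\Dm}{\chi}\Big)^{j}\le\mu_n\Big(\frac{k^n\Dm}{\chi}\Big)^{j}.
\end{equation}
There are at most $n!\binom pj(n!)^j$ such terms. Summing over $j$ gives our first result.

\medskip
\noindent{\bf Result 1.} \emph{Under the thin-shell rules, at any shell mass,}
\begin{equation}\label{R1}
\Big|\frac{\overline{\Tr\,G^n}}{\mu_n}-1\Big|\le n!\Big[\Big(1+\frac{n!\,k^n\Dm}{\chi}\Big)^{p}-1\Big].
\end{equation}
\emph{If $S\to\infty$ at fixed $k$ and $y$, with $p\Dm/\chi\to0$, the mean eigenvalue distribution of $G$ converges to that of \eqref{MP}.}
\medskip

The second statement follows because a compactly supported distribution is determined by its moments. Its hypothesis holds for the choice \eqref{scales}. Physically, reconnecting the shells at a throat is more costly than reconnecting them at the horizon, so the whole chain propagates as one object.

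\subsection{Method 2: determinants}

It was observed in \cite{CEMSV} that independent samples of a smooth distribution on the Hilbert space obey \eqref{main}. That argument is not available here. A basis of the Hilbert space has $e^{2S}$ components, whereas with \eqref{scales} our blocks contain only $e^{S+o(S)}$ parameters. We will instead show directly that no Gram determinant of size at most $e^S$ vanishes identically. We assume only that each bin has at least $r=D_L+D_R$ levels.

\medskip{\bf\small i) Chains realize all matrix products}\medskip

Consider any family
\begin{equation}\label{mps}
\Phi_w=A^{(0)}A^{(1)}_{w_1}\cdots A^{(p)}_{w_p}A^{(p+1)}\,,
\end{equation}
where the $A^{(l)}_j$ are $r\times r$, $A^{(0)}$ is $D_L\times r$, and $A^{(p+1)}$ is $r\times D_R$. Let $|c,\alpha\rangle$ be level $\alpha$ of bin $c$ in throat $l$. Define
\begin{equation}
\iota_l|\alpha\rangle=K^{-1/2}\sum_{c=1}^K|c,\alpha\rangle\,,\qquad\alpha=1,\dots,r\,.
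\end{equation}
The rows of the Hadamard matrix are orthogonal, so $\iota_l^\dagger h_ih_j\iota_l=\delta_{ij}$. Put $\iota_0=A^{(0)}$ and choose
\begin{equation}
T_{l-1}=\iota_{l-1}\sum_iA_i^{(l)}\iota_l^\dagger h_i\,,\qquad T_p=\iota_pA^{(p+1)}\,,
\end{equation}
for $l=1,\dots,p$. Then $T_{l-1}h_j\iota_l=\iota_{l-1}A^{(l)}_j$. Applying this from right to left turns the product \eqref{chain} into $\Phi_w$.

\medskip{\bf\small ii) Any $e^S$ words can be made independent}\medskip

Let $W$ be a set of at most $D_LD_R$ words. Sort it lexicographically and cut it into consecutive groups $W_1<W_2<\cdots$, using at most $D_L$ groups of at most $D_R$ words. Let $u^a$ be the first word of $W_a$.

Let the matrices in \eqref{mps} act on row vectors in $\mathbb R^{D_L}\oplus\mathbb R^{D_R}$. Denote the basis of the first summand by $e_a$, and take $e_a$ to be row $a$ of $A^{(0)}$. For each group $a$, define
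\begin{equation}
e_aA_j^{(l)}=\begin{cases}0\,,& j<u^a_l\,,\\ e_a\,,& j=u^a_l\,,\\ x^{(l)}_{a,j}\,,& j>u^a_l\,,\end{cases}
\end{equation}
with $x^{(l)}_{a,j}$ in the second summand. Unused $e_a$ are sent to zero. On the second summand, let $A_j^{(l)}$ act as a $D_R\times D_R$ matrix $N^{(l)}_j$. Finally, let $A^{(p+1)}$ be the identity on the second summand and send $e_a$ to a vector $z_a\in\mathbb R^{D_R}$. The entries of $x,N,z$ are free parameters.

Row $a$ of $\Phi_w$ is zero if $w<u^a$, and is $z_a$ if $w=u^a$. If $w>u^a$ and the two words first differ at position $l$, the row is
\begin{equation}
x^{(l)}_{a,w_l}\,N^{(l+1)}_{w_{l+1}}\cdots N^{(p)}_{w_p}\,.
\end{equation}
Let $P_a(x,N,z)$ be the Gram determinant of these rows for $w\in W_a$.

We claim that $P_a$ is not the zero polynomial. The words of $W_a$ have at most $D_R$ prefixes $v$ of any given length. For each length, assign to these prefixes distinct basis vectors $b_v$ of $\mathbb R^{D_R}$. Whenever $vj$ is a prefix of length $l\geq2$, let $N^{(l)}_j$ send $b_v$ to $b_{vj}$. Set $x^{(l)}_{a,j}=b_{u_1^a\cdots u^a_{l-1}j}$ whenever this prefix occurs, and $z_a=b_{u^a}$. Set the remaining parameters to zero. For every $w\in W_a$, row $a$ of $\Phi_w$ is now $b_w$, so $P_a=1$.

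The product $\prod_aP_a$ is therefore a nonzero polynomial, and we can choose parameters at which no $P_a$ vanishes. Suppose that $\sum_{w\in W}c_w\Phi_w=0$ with $c\ne0$, and let $W_a$ be the last group on which $c$ is nonzero. Look at row $a$ of this relation. Earlier groups do not contribute, since their words precede $u^a$. The rows of $W_a$ would thus be dependent, contradicting $P_a\neq0$. Hence the $\Phi_w$ with $w\in W$ are linearly independent.

\subsection{Dimension of the Hilbert space}

For each $W$ with $|W|\le e^S$, the Gram determinant of the unnormalized chain states is a polynomial in the real and imaginary parts of the blocks. We have found real blocks at which it is nonzero. The product of these finitely many determinants is thus a nonzero polynomial $\mathcal P(T_0,\dots,T_p)$, even when restricted to real blocks. A larger set of words contains a subset of size $e^S$, and its rank cannot exceed $D_LD_R$. We conclude:

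\medskip
\noindent{\bf Result 2.} \emph{Let $\chi\ge K(D_L+D_R)$. For all real or complex blocks outside the proper algebraic set $\mathcal P=0$, every set of $\Omega$ chain states has}
\begin{equation}\label{R2}
d_\Omega=\min\{\Omega,e^S\}\,.
\end{equation}
\emph{In particular, this holds with probability one for any joint distribution of the blocks that has a density.}
\medskip

Under the thin-shell rules, the average of an $\Omega\times\Omega$ Gram determinant is a finite sum of wormholes, in which $D_L$ and $D_R$ enter only as weights of faces. Result 2 says that this sum is positive for $\Omega\le e^S$ and is exactly zero for $\Omega>e^S$.

The chains span the Hilbert space as soon as
\begin{equation}\label{length}
p=\Big\lceil\frac{S}{\log k}\Big\rceil\,.
\end{equation}
No shorter chain can do so, because it has fewer than $e^S$ words. For $k=2$ each throat has four bins. At the other extreme, three shells suffice if $k\ge e^{S/2}$, at the price of exponentially fine bins.

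It was known that words of length $2\lceil\log_kD\rceil$ in $k$ generic $D\times D$ matrices span the matrix algebra \cite{KS}. Our matrices depend on the position and are somewhat larger. This freedom gives the stronger property that \emph{every} subset of words has maximal rank.

\section{Corrections}\label{sec:corr}

Result 2 is insensitive to any correction that leaves the blocks with a probability density. Quantum corrections to the density of states only change $D_L$ and $D_R$. We now ask how stable the spectrum of $G$ is.

\subsection{Finite width of the windows}\label{sec:width}

Suppose that $\sqrt\Gamma$ stays within a factor $e^{\pm\eta_l}$ of a constant on block $l$, and let $\eta=\sum_l\eta_l$. The slope of $\log\Gamma$ is of order $G_N^0$ (Appendix~\ref{app:junction}), so \eqref{scales} gives $\eta=O(1/S)$.

Build the true states $\Psi_w$ and the constant-variance states $\Psi^0_w$ from the same Gaussian variables. Distinct sequences of intermediate levels give uncorrelated terms in \eqref{chain}, and each term is rescaled by a factor within $e^{\pm\eta}$. Therefore
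\begin{equation}
\overline{\|\Psi_w-\Psi^0_w\|_2^2}\le(e^\eta-1)^2\,.
\end{equation}
The Hoffman--Wielandt inequality for singular values then bounds the ordered Gram eigenvalues,
\begin{equation}
\frac1\Omega\sum_i\overline{\Big(\sqrt{\lambda_i}-\sqrt{\lambda_i^0}\Big)^2}\le(e^\eta-1)^2\,.
\end{equation}
The limiting distribution is unchanged.

\subsection{Interacting shells}

Shells of finite mass can cross, split and exchange particles, so the blocks need be neither Gaussian nor independent. The generalized eigenstate thermalization hypothesis allows for all such correlations. Its underlying principle is that the statistics is invariant under changes of basis within a narrow energy window \cite{FK}; see \cite{JKMS} for its realization in gravity. We assume this principle, in the throats only. That is, the joint distribution is invariant under
\begin{equation}\label{rot}
T_l\to U_l^\dagger T_lU_{l+1}\,,\qquad U_0=1\,,\quad U_{p+1}=1\,,
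\end{equation}
for all unitary $U_1,\dots,U_p$, or all orthogonal ones if the blocks are real. Any such distribution is a mixture of Haar measures on orbits. It is thus enough to fix arbitrary nonzero blocks and rotate them randomly.

Three invariants of the orbit will matter:
\begin{equation}
\begin{gathered}
\rho_L=\frac{T_0T_0^\dagger}{\|T_0\|_2^2}\,,\qquad\rho_R=\frac{T_p^\dagger T_p}{\|T_p\|_2^2}\,,\\
\chi_*=\min_{1\le l<p}\frac{\|T_l\|_2^2}{\|T_l\|^2}\,.
\end{gathered}
\end{equation}
The first two are reduced density matrices of one-shell states. The third is the exponential of the smallest entanglement min-entropy across an interior shell. Since the min-entropy is at least half of the second R\'enyi entropy, a two-replica quantity suffices to bound it.

Normalize $\|T_0\|_2=\|T_p\|_2=1$ and $\|T_l\|_2^2=\chi$ for the other blocks, and take the prefactor in \eqref{chain} to be $\sqrt\chi$. Appendix~\ref{app:gauss} proves the following.

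\medskip
\noindent{\bf Result 3.} \emph{Suppose that}
\begin{equation}\label{eps}
\epsilon=\sqrt p\;k^p\,\Dm\;\chi_*^{-1/4}
\end{equation}
\emph{is below a numerical constant. Then $\Psi_w=\rho_L^{1/2}X_w\,\rho_R^{1/2}$, and there are independent standard Gaussian matrices $Z_w$, on a common probability space, such that}
\begin{equation}\label{R3}
\Big(\sum_w\|X_w-Z_w\|_2^2\Big)^{1/2}\le C\epsilon
\end{equation}
\emph{except with probability $C\epsilon$. The $Z_w$ are real in the orthogonal case and complex in the unitary case.}
\medskip

The error is summed over all $k^p$ states. For $D_L=D_R$ and $k^p=O(e^S)$, a value $\chi_*\gtrsim e^{7S}$ gives $\epsilon=O(\sqrt S\,e^{-S/4})$. Under the thin-shell rules, \eqref{sv} gives
\begin{equation}\label{flat}
\chi_*\ge\frac\chi C\,,\qquad\|D_{L,R}\,\rho_{L,R}-1\|\le C\sqrt{\frac\Dm\chi}\,.
\end{equation}
In that case the throats need only a fixed multiple of the horizon area, and \eqref{threshold} is met at finite $G_Nm$.

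For interacting shells with large $\chi_*$, all other information about the interactions enters through $\rho_L$ and $\rho_R$. If these are maximally mixed, \eqref{R3} reproduces the entire heavy-shell ensemble. If also $D_L=D_R$, any fixed number of chain operators are asymptotically free, because independent Gaussian matrices are \cite{Voiculescu}. A related freeness, for operators at widely separated times, was found in \cite{CPW}.

Result 3 also controls the smallest nonzero eigenvalue of $G$. Apply \eqref{sv} to the $\Omega\times e^S$ matrix whose rows are the $Z_w$. For $\Omega=k^p\ge C^2e^S$ we obtain, with high probability,
\begin{equation}\label{frame}
(1-\zeta)^2\rho\;\le\;\frac1\Omega\sum_w|\Psi_w\rangle\langle\Psi_w|\;\le\;(1+\zeta)^2\rho\,,
\end{equation}
where $\rho=\rho_L\otimes\rho_R^T$ and $\zeta=C\sqrt{e^S/\Omega}$. When \eqref{flat} holds, a bounded number of throats beyond \eqref{length} therefore gives a resolution of the identity to any fixed accuracy.

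\subsection{Pure gravity}

For handles, the counterpart of the thin-shell rules is the ensemble of \cite{CCHM}, which matches the actions of a large class of wormholes in AdS$_3$ gravity. Primaries have the Cardy density. The OPE coefficients of different triples are independent centered Gaussians, with a smooth variance and a phase fixed by the spins. Crossing symmetry and further topologies add non-Gaussian corrections \cite{BBJNS}.

After removing the fixed phases, \eqref{handle} reads
\begin{equation}
T_l=\mathsf C_l\,\mathsf C_l'^{\,T}\,,
\end{equation}
where $\mathsf C_l$ and $\mathsf C'_l$ are real matrices with $\chi^2$ columns. No OPE coefficient appears twice. Since $\chi^2$ exceeds the size of the blocks, every real choice of the $T_l$ has this form. Hence $\mathcal P$ is a nonzero polynomial in the OPE coefficients.

In the Gaussian ensemble, with variances constant on the windows, the invariance \eqref{rot} holds. Rescale the variances to one. At fixed $\mathsf C_l$, the block $T_l$ is distributed as $(\mathsf C_l\mathsf C_l^T)^{1/2}Z$ with $Z$ standard Gaussian. By \eqref{sv}, $(\mathsf C_l\mathsf C_l^T)^{1/2}=\chi\,(1+O(\chi^{-1/2}))$ in operator norm. A second use of \eqref{sv}, now for $Z$, gives \eqref{flat}.

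\medskip
\noindent{\bf Result 4.} \emph{Let $\chi\ge K(D_L+D_R)$. If the OPE coefficients in \eqref{handle} have any joint distribution with a density, then with probability one every set of $\Omega$ handle chains spans $\min\{\Omega,D_LD_R\}$ dimensions. In the Gaussian ensemble, \eqref{flat} holds with high probability, so Result 3 and \eqref{frame} apply once $\chi$ is large enough.}
\medskip

Here $D_L$ and $D_R$ count primaries, and the Cardy formula gives $\log D_LD_R=A/4G_N$ at leading order. Descendants are obtained by adding boundary gravitons. Vacuum geometries of the single genus $\lceil S/\log2\rceil+1$ thus account for the entropy of the two-sided BTZ black hole.

\section{Discussion}\label{sec:disc}

The universality of the microstate count does not depend on heavy shells. One operator suffices, and the labels can be stored in the gravitational field between its insertions. Every state in the window, including the projection of an arbitrarily long Einstein--Rosen bridge, is a superposition of interiors with $O(S)$ shells of bounded mass. The corresponding bound on the size of the interiors in \cite{BLMS} was exponential in $S$.

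Several questions remain open. We have not shown that a specific CFT, such as $\mathcal N=4$ super Yang--Mills theory, avoids the set $\mathcal P=0$ or is well described by \eqref{rot}. A conserved charge that has not been fixed would put the blocks in that set, as it should. Our Gaussianity result concerns chains, and does not settle whether two single heavy shells are free in the microscopic theory. In three dimensions, Result 4 presupposes that the sum over topologies defines an ensemble of OPE coefficients, which has not been established non-perturbatively.

Finally, Results 1 and 2 hold for throats that are classically no larger than the horizon, while Result 3 needs a larger area. We have not optimized the exponent in \eqref{eps}. Does the lower bound in \eqref{frame} already hold when $\chi\gg p\,\Dm$?

\appendix

\section{Junction conditions and actions}\label{app:junction}

Let $f_\pm(r)$ be the metric functions on the two sides of a dust shell. For equal charges,
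\begin{equation}\label{fdiff}
f_-(r)-f_+(r)=\frac{16\pi G_N(E_+-E_-)}{(d-1)\,\omega\,r^{d-2}}\,.
\end{equation}
At the turning point $R$ of a shell between the two horizons, the junction condition is \cite{CEMSV}
\begin{equation}
\sqrt{f_-(R)}+\sqrt{f_+(R)}=\frac{8\pi G_Nm}{(d-1)\,\omega\,R^{d-2}}\,.
\end{equation}
At large $R$ the left side exceeds the right side. At $R=r_+$ it is smaller precisely when \eqref{threshold} holds, by \eqref{fdiff}. There is then a solution with $R>r_+$. The condition involves only the two adjacent regions, so it can be solved separately at each shell of a chain.

To evaluate the action, cut each face along rays of constant Euclidean time, from its tip to the endpoints of its shells. A wedge ending on a boundary segment of length $\tau$ has action $\tau(E-s/\beta)$, where $\beta=s'(E)$. A wedge ending on a shell has an opening time $\Delta\tau$. This time, and the action $I_{\rm sh}$ of the shell together with its two wedges, depend only on $E$, $E'$ and $m$.

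At fixed energy the tip may be conical \cite{DHM}. It contributes $-s\,(1-\Theta/\beta)$, where $\Theta=\sum\tau+\sum\Delta\tau$. The boundary wedges and the tip of one face add up to
\begin{equation}
E\sum\tau-s(E)+\frac s\beta\sum\Delta\tau\,.
\end{equation}
Assign the last term to the shells by defining
\begin{equation}
-\log\Gamma(E,E')=I_{\rm sh}+\frac{s(E)}{\beta(E)}\Delta\tau+\frac{s(E')}{\beta(E')}\Delta\tau'\,.
\end{equation}
The weight of a geometry is then a product of $e^{s-E\sum\tau}$ over faces and of $\Gamma$ over shells. Integrating over the face energies and superposing boundary lengths gives \eqref{face}. No limit of $m$ was taken. Since $\log\Gamma$ is $1/G_N$ times a smooth function of $G_NE$, $G_NE'$ and $G_Nm$, its slope is of order $G_N^0$.

\section{Gaussian statistics from rotational invariance}\label{app:gauss}

The rotation \eqref{rot} amounts to keeping the blocks fixed and replacing $h_j$ in throat $l$ by $F_{l,j}=U_lh_jU_l^\dagger$, with independent Haar matrices $U_l$. The proof builds on the classical fact that a few columns of a Haar matrix are nearly Gaussian \cite{Jiang}. It is the same over the real and complex numbers. We write $|B|=(B^\dagger B)^{1/2}$. For a standard Gaussian $Z$ with $q$ columns and a fixed matrix $B\ge0$, Wick's theorem gives
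\begin{equation}\label{wick}
\overline{\|Z^\dagger BZ-\Tr B\|_2^2}\le2q^2\,\Tr B^2\,.
\end{equation}

\subsection{One throat}

Let $V$ be a fixed $\chi\times q$ isometry, and let $Y=[F_1V|\cdots|F_kV]$. Suppose $kq\le t\le\sqrt\chi/10$. We show that there is a standard Gaussian $\chi\times kq$ matrix $Z$ such that, except with probability $C(kq/t)^2$,
\begin{equation}\label{one}
Y=\frac{Z}{\sqrt\chi}(1+\delta)+V\alpha\,,\qquad\|\delta\|_2,\|\alpha\|_2\le\frac{Ct}{\sqrt\chi}\,.
\end{equation}

The columns $v_a$ of $U^\dagger V$ form a random orthonormal frame. By \eqref{filters}, each entry of $V^\dagger Y$ and of $Y^\dagger Y-1$ is either zero or of the form $v_a^\dagger g\,v_{a'}$, where $g$ is a traceless diagonal matrix of signs. For $a\ne a'$, the vector $v_a$ is uniform on the unit sphere orthogonal to $v_{a'}$, so the mean square is at most $1/(\chi-1)$. For $a=a'$, tracelessness gives the mean square
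\begin{equation}
\chi\Big(\overline{|v_{a,1}|^4}-\overline{|v_{a,1}|^2|v_{a,2}|^2}\Big)\le\frac3{\chi+2}\,.
\end{equation}
The entries of $\chi^{-1/2}V^\dagger Z$ and $\chi^{-1}Z^\dagger Z-1$ also have mean square at most $3/\chi$. By Markov's inequality, all four matrices have Hilbert--Schmidt norm at most $t/\sqrt\chi$, except with probability $12(kq/t)^2$.

We now couple $Z$ to $Y$. Let $P=1-VV^\dagger$ and take the polar decomposition $PY=J|PY|$. Here $J$ is an isometry into the range of $P$, completed uniformly at random if $PY$ has a kernel. Multiplying $U$ on the left by a rotation that fixes $V$ multiplies $Y$ by that rotation. Hence $J$ is uniformly distributed. So is the polar isometry of $PZ$, and we can choose $Z$ so that the two coincide. The equality in \eqref{one} then holds with
\begin{equation}
\begin{aligned}
1+\delta&=\sqrt\chi\,|PZ|^{-1}|PY|\,,\\
\alpha&=V^\dagger Y-\chi^{-1/2}\,V^\dagger Z\,(1+\delta)\,.
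\end{aligned}
\end{equation}
Since $|PY|^2=Y^\dagger Y-|V^\dagger Y|^2$, and likewise for $Z$, both $|PY|^2$ and $|PZ|^2/\chi$ lie within $2t/\sqrt\chi\le1/5$ of the identity in Hilbert--Schmidt norm. Their square roots do too, because $|\sqrt x-1|\le|x-1|$. The bounds in \eqref{one} follow.

\subsection{The chain}

Write $T_0=\rho_L^{1/2}V_L^\dagger$ and $T_p=V_R\,\rho_R^{1/2}$, with isometries $V_L,V_R$. Define $B_p=V_R$ and, for $l=p,\dots,2$,
\begin{equation}
B_{l-1}=T_{l-1}\,[F_{l,1}B_l|\cdots|F_{l,k}B_l]\,.
\end{equation}
The matrix $B_l$ has $q_l=k^{p-l}D_R$ columns and is independent of $U_1,\dots,U_l$. Write $B_l=V_lR_l$, with $V_l$ an isometry and $R_l=|B_l|$. Set
\begin{equation}
\mathcal N=k^p\Dm\,,\qquad t=\frac{\mathcal N}{\sqrt\epsilon}\,,\qquad\theta=\frac t{\sqrt{\chi_*}}\,.
\end{equation}
Then $p\,t\,\theta=\epsilon$. Since $\chi_*\le\chi$ and $\epsilon$ is small, $kq_l\le t\le\sqrt\chi/10$. We can therefore apply \eqref{one} to $V_l$, conditionally on the throats to its right. This gives $Y_l,Z_l,\delta_l,\alpha_l$, with
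\begin{equation}\label{rec}
\begin{aligned}
B_{l-1}&=T_{l-1}Y_l\,(1_k\otimes R_l)\,,\\
T_{l-1}Y_l&=\chi^{-1/2}\,T_{l-1}Z_l(1+\delta_l)+T_{l-1}V_l\alpha_l\,.
\end{aligned}
\end{equation}

For $l\ge2$, our normalization gives $\|T_{l-1}\|^2\le\chi/\chi_*$ and $\Tr|T_{l-1}|^4\le\chi^2/\chi_*$. The first bound shows that the last term of \eqref{rec} has norm at most $C\theta$. The second, with \eqref{wick} and Markov's inequality, shows that the singular values of $\chi^{-1/2}T_{l-1}Z_l$ lie within $\theta$ of one, except with probability $2(kq_l/t)^2$. Thus those of $T_{l-1}Y_l$ lie within $C\theta$ of one. Iterating, and using that $p\theta\le\epsilon$ is small,
\begin{equation}\label{Rl}
\|R_l-1\|\le Cp\theta\qquad\text{for all }l\,.
\end{equation}

Next,
\begin{equation}
\overline{\|\chi^{-1/2}V_L^\dagger T_1Z_2\|_2^2}=\frac{kq_2}\chi\|V_L^\dagger T_1\|_2^2\le\frac{\mathcal N^2}{\chi_*}\,.
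\end{equation}
This matrix therefore has norm at most $\theta$, except with probability $(\mathcal N/t)^2$. Using \eqref{rec} at $l=2$, together with \eqref{Rl}, we get
\begin{equation}\label{orth}
\|V_L^\dagger V_1\|\le C\theta\,.
\end{equation}

The matrices $X_w$, placed side by side, form
\begin{equation}
\begin{aligned}
X&=\sqrt\chi\;V_L^\dagger Y_1(1_k\otimes R_1)\\
&=\big[Z(1+\delta_1)+\sqrt\chi\;V_L^\dagger V_1\alpha_1\big](1_k\otimes R_1)\,,
\end{aligned}
\end{equation}
where $Z=V_L^\dagger Z_1$. Since $V_L$ is a fixed isometry, $Z$ is exactly standard Gaussian, of size $D_L\times k^pD_R$. Its blocks are the $Z_w$. Except with probability $(\mathcal N/t)^2$, we have $\|Z\|_2\le t$. Combining \eqref{one}, \eqref{Rl} and \eqref{orth},
\begin{equation}
\|X-Z\|_2\le C\,p\,t\,\theta=C\epsilon\,.
\end{equation}
Because $\sum_l(kq_l)^2\le\frac43\mathcal N^2$, all the excluded events have total probability at most $C(\mathcal N/t)^2=C\epsilon$. This proves Result 3.

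\end{document}
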